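\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\SL}{\widetilde{\mathrm{SL}_2(\mathbb{R})}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
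\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Short loops in collapsed Alexandrov $3$-spaces]{Short loops and the geometry of collapsed irreducible Alexandrov $3$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galaz-Garc\'ia, Guijarro and N\'u\~nez-Zimbr\'on showed that a closed irreducible Alexandrov $3$-space with curvature at least $-1$, bounded diameter and small enough volume carries a non-hyperbolic Thurston geometry. We give a short proof, which needs no structure theory of collapsed Alexandrov spaces and makes the volume threshold explicit.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Few $3$-manifolds can collapse with curvature bounded below and diameter bounded above. The precise statement involves Thurston's eight geometries $\Sp^3$, $\RR^3$, $\HH^3$, $\Sp^2\times\RR$, $\HH^2\times\RR$, $\SL$, $\Nil$ and $\Sol$ (see \cite{Sco}). Call a space \emph{geometric} if it is homeomorphic to the quotient of one of these by a discrete cocompact group of isometries. Throughout, \emph{closed} means compact, connected and without boundary.

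\begin{thm*}[Shioya and Yamaguchi {\cite[Corollary 0.9]{SY}}]
Given $D>0$, there is $\varepsilon>0$ with the following property. A closed prime Riemannian $3$-manifold with infinite fundamental group, $\sec\geq-1$, $\diam\leq D$ and $\vol<\varepsilon$ is geometric, and its geometry is neither $\Sp^3$ nor $\HH^3$.
\end{thm*}

Galaz-Garc\'ia, Guijarro and N\'u\~nez-Zimbr\'on \cite{GGN} carried this result over to Alexandrov spaces. In dimension three such a space may have finitely many \emph{topologically singular} points, near which it is a cone over $\RP^2$. They adapted the notion of irreducibility accordingly.

\begin{definition*}[\cite{GGN}]
A closed Alexandrov $3$-space $X$ is \emph{irreducible} if each embedded $2$-sphere bounds a $3$-ball and, unless $X$ is a manifold, each two-sided projective plane bounds a cone over $\RP^2$.
\end{definition*}

We give a new proof of their theorem. The statement is theirs, apart from the value of $\varepsilon$.

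\begin{theorem}\label{T:MAIN}
Let $D>0$ and $\varepsilon(D)=e^{-1600\max\{D,1\}}$. Every closed irreducible Alexandrov $3$-space $X$ with $\curv\geq-1$, $\diam X\leq D$ and $\vol X<\varepsilon(D)$ is geometric, with geometry $\RR^3$, $\Sp^3$, $\Sp^2\times\RR$, $\HH^2\times\RR$, $\SL$, $\Nil$ or $\Sol$.
\end{theorem}

Here $\vol$ is the $3$-dimensional Hausdorff measure, scaled to agree with Lebesgue measure on $\RR^3$.

\begin{remark}
The curvature bound enters our estimates only through the Bishop--Gromov inequality. If $X$ is a Riemannian manifold, the proof therefore works under the assumption $\mathrm{Ric}\geq-2$.
\end{remark}

The proof in \cite{GGN} passes to a Gromov--Hausdorff limit and applies Mitsuishi and Yamaguchi's classification of collapsing Alexandrov $3$-spaces \cite{MY}. It then examines about forty cases, using the classifications of local circle actions and of involutions on connected sums, and excludes $\HH^3$ by simplicial volume. We use none of these tools. Instead, we show that the orientable double branched cover of $X$ is spherical, is $\Sp^2\times\Sp^1$, or has an aspherical connected summand. In the last case small volume produces a short loop of infinite order, and volume growth forbids such a loop unless the cover has one of the seven geometries. The deep input is topological: Perelman's geometrization theorem, and the fact that finite group actions on geometric manifolds are geometric. The proof in \cite{GGN} also rests on the work of Perelman and its equivariant version, although it does not need hyperbolization.

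The closest earlier argument is due to Cerocchi and Sambusetti \cite{CS}. They use acylindrical actions on trees to bound the systole of a non-geometric Riemannian $3$-manifold with torsion-free fundamental group from below, in terms of entropy and diameter. A volume bound then follows from Gromov's systolic inequality \cite{Gr1}. We follow this strategy, and our choices of subtrees and group elements in Section~\ref{S:LONG} are theirs. We must, however, allow singular metrics, torsion and hyperbolic manifolds. We replace the systolic inequality by a quantitative form of Szpilrajn's argument comparing measure and dimension (see \cite[Chapter VII]{HW}). We replace the construction of free subgroups by a weighted count, in the spirit of Culler and Shalen \cite{CuSh}, which applies to $\HH^3$ as well as to trees. Uniform constructions of free subgroups for $\HH^3$ can be found in \cite{DKL,CavS}.

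Section~\ref{S:PRELIM} lists the results that we quote, and Section~\ref{S:COVER} describes the double branched cover of an irreducible space. In Section~\ref{S:OUTLINE} we deduce Theorem~\ref{T:MAIN} from two propositions on short loops, which are proved in Sections~\ref{S:SHORT} and~\ref{S:LONG}.

\section{Preliminaries}\label{S:PRELIM}

\subsection*{Three-dimensional Alexandrov spaces}
The volume $V(R)=\pi(\sinh 2R-2R)$ of a ball of radius $R$ in $\HH^3$ satisfies $\frac43\pi R^3\leq V(R)\leq\frac\pi2e^{2R}$. In an Alexandrov $3$-space with $\curv\geq-1$, balls have finite positive volume and obey the Bishop--Gromov inequality \cite[Theorem 10.6.6]{BBI}:
\begin{equation}\label{E:BG}
\frac{\vol B(p,R)}{\vol B(p,r)}\leq\frac{V(R)}{V(r)}\qquad\text{for }0<r\leq R.
\end{equation}
Covering spaces carry the lifted length metric, which has the same lower curvature bound.

Let $Y$ be a compact connected $3$-manifold whose boundary is a possibly empty union of projective planes. If $Y$ is non-orientable, let $\widehat Y$ be its orientable double cover with a ball attached to each boundary sphere. The deck involution extends by $-\id$ on these balls to a smooth orientation-reversing involution $\iota$ of $\widehat Y$, which fixes only their centers. If $Y$ is orientable, and hence closed, put $\widehat Y=Y$ and $\iota=\id$.

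Let $X$ be a closed Alexandrov $3$-space with $\curv\geq-1$. Removing conical neighborhoods of its topologically singular points leaves a manifold $X_0$ of this kind (see \cite{GG}). We call $M=\widehat{X_0}$ the \emph{orientable cover} of $X$. By \cite[Theorem A]{HS}, it has an Alexandrov metric with $\curv\geq-1$ for which $\iota$ is an isometry and $M/\iota$ is isometric to $X$. We have
\begin{equation}\label{E:COVER}
\vol M\leq2\vol X,\qquad\diam M\leq2\diam X.
\end{equation}
Indeed, outside a finite set, $M\to X$ is a local isometry with at most two sheets. If a shortest path in $M$ with midpoint $z$ were longer than $2\diam X$, both endpoints would have to lie within $\diam X$ of $\iota z$, contradicting the triangle inequality.

\subsection*{Topology of $3$-manifolds}
Besides the prime and JSJ decompositions (see \cite{AFW}), we use the following results.

\begin{enumerate}
\item[(T1)] A closed orientable $3$-manifold with finite fundamental group is spherical. A closed orientable irreducible $3$-manifold with no JSJ tori is Seifert fibered or hyperbolic (Perelman \cite{Per}; see \cite[Chapter 1]{AFW}).
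\item[(T2)] A smooth action of a finite group on a closed geometric $3$-manifold preserves some structure modeled on the same geometry (Meeks and Scott \cite{MS}, Dinkelbach and Leeb \cite{DL}).
\item[(T3)] Closed Seifert manifolds and torus bundles over the circle have a geometry other than $\HH^3$ \cite[\S5]{Sco}. By (T2), applied to a regular cover, so do the manifolds that they finitely cover.
\item[(T4)] If a closed orientable irreducible $3$-manifold is not finitely covered by a torus bundle, then its fundamental group acts \emph{$4$-acylindrically} on the Bass--Serre tree of its JSJ decomposition: the fixed set of each non-trivial element has diameter at most $4$ \cite[Lemma 2.4]{WZ}.
\item[(T5)] Let $Y$ be a compact $3$-manifold and $L$ a proper $\pi_1(Y)$-invariant subgroup of $\pi_2(Y)$. Then some class outside $L$ is represented by a covering map from $\Sp^2$ onto an embedded sphere or two-sided projective plane in the interior of $Y$ (Epstein \cite{Ep}; see \cite[Chapter 4]{He}).
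\end{enumerate}

\subsection*{Groups acting on trees and on $\HH^3$}
Trees have edges of length one, and groups act on them without inversions. An element with no fixed point translates a unique line, its \emph{axis}, by an integer $\ell\geq1$, and moves every point by at least $\ell$. If a group with a finite generating set $S\ni1$ has no global fixed point, then some product of two elements of $S$ has no fixed point \cite[I.6.4--6.5]{Se}.

In a discrete subgroup of $\mathrm{PSL}_2(\CC)$, two loxodromic elements that share one fixed point in $\CC\cup\{\infty\}$ share both \cite[\S5.1]{Be}. If $u,w\in\mathrm{SL}_2(\CC)$ generate a discrete non-elementary group, J\o rgensen's inequality \cite{J1} states that
\begin{equation}\label{E:JOR}
|\tr^2w-4|+|\tr[u,w]-2|\geq1.
\end{equation}

\section{Double branched covers of irreducible Alexandrov spaces}\label{S:COVER}

Irreducibility is used only in this section. The definition allows an irreducible manifold to contain two-sided projective planes, so its orientable cover may be reducible. We deal with this by the classical device of cutting along them (cf.\ \cite{Ep,Ne}).

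\begin{prop}\label{P:COVER}
The orientable cover $M$ of a closed irreducible Alexandrov $3$-space $X$ is spherical, is homeomorphic to $\Sp^2\times\Sp^1$, or has an aspherical connected summand (possibly $M$ itself).
\end{prop}

\begin{proof}
A closed orientable $3$-manifold with $\pi_2=0$ is aspherical if $\pi_1$ is infinite, by the Hurewicz theorem, and spherical otherwise, by (T1). So assume that $\pi_2(M)\neq0$.

For $Y$ as in Section~\ref{S:PRELIM}, call a sphere or two-sided projective plane in $Y$ \emph{essential} if it lifts to a homotopically non-trivial sphere in $\widehat Y$. The natural map $\pi_2(Y)\to\pi_2(\widehat Y)$ is onto, because $\widehat Y$ is a cover of $Y$ with $3$-cells attached. Its kernel is $\pi_1(Y)$-invariant, because the deck involution extends to $\widehat Y$. By (T5), $Y$ contains an essential surface whenever $\pi_2(\widehat Y)\neq0$.

In particular, $X_0$ contains one. It bounds neither a ball nor a cone over $\RP^2$ in $X$, since the preimage in $M$ of such a region consists of balls. As $X$ is irreducible, this surface is a projective plane and $X$ is a manifold.

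Cut $X$ along it, and keep cutting the pieces along essential projective planes for as long as possible. A cut replaces $\widehat Y$ by one or two of its connected summands, each with fewer prime factors, so the process stops. Let $Y$ be one of the final pieces. A sphere in $Y$ bounds a ball in $X$. This ball contains no projective plane, so it lies in $Y$. Hence $Y$ contains no essential surface, and $\pi_2(\widehat Y)=0$. If some $\widehat Y$ is aspherical, we are done.

Otherwise each $\widehat Y$ is a space form $\Sp^3/H$, on which $\iota$ may be taken to be isometric by (T2). Any lift $\sigma\in\mathrm{O}(4)$ of $\iota$ has determinant $-1$, so it fixes a point of $\Sp^3$. This point lies over a fixed point of $\iota$, so the differential of $\sigma$ there is $-\id$. Thus $\sigma=-\id$ on a hyperplane of $\RR^4$. Any two lifts therefore agree on a $2$-plane, and are equal because $H$ acts freely. It follows that $H$ is trivial and that $\iota$ has exactly two fixed points. So the double cover of each piece is $\Sp^3$ minus two balls, that is, $\Sp^2\times[0,1]$. The closed orientable manifold $M$ is a cyclic chain of these, and hence is $\Sp^2\times\Sp^1$.
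\end{proof}

\section{Outline of the proof of Theorem \ref{T:MAIN}}\label{S:OUTLINE}

In the next two propositions, $M$ is a closed orientable $3$-manifold with an aspherical connected summand, equipped with an Alexandrov metric of $\curv\geq-1$. The group $G=\pi_1(M)$ acts isometrically on the universal cover $\widetilde M$.

\begin{prop}\label{P:SHORT}
If $M$ is covered by $m$ open balls of radius $r$ and $m^3\vol M\leq r^3$, then some element of infinite order in $G$ moves some point of $\widetilde M$ by less than $4r$.
\end{prop}

\begin{prop}\label{P:LONG}
If $\diam M\leq\Delta$ and $M$ has none of the seven geometries in Theorem~\ref{T:MAIN}, then every element of infinite order in $G$ moves every point of $\widetilde M$ by at least $10^{-3}e^{-60\Delta}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:MAIN} from the propositions]
We may assume that $D\geq1$. It suffices to show that the orientable cover $M$ of $X$ has one of the seven geometries. Indeed, by (T2) the structure can then be chosen $\iota$-invariant, and the lifts of $\id$ and $\iota$ to the model space form a discrete group of isometries with quotient $X$.

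By Proposition~\ref{P:COVER}, we may assume that $M$ has an aspherical connected summand. By \eqref{E:COVER}, $\diam M\leq2D$ and $\vol M\leq2e^{-1600D}$. Put $r=e^{-130D}$ and take a maximal set of points of $M$ at mutual distances at least $r$. The open $r$-balls about these points cover $M$, and the open $r/2$-balls are disjoint. By \eqref{E:BG}, their number $m$ satisfies
\[
m\leq\frac{V(2D)}{V(r/2)}\leq3e^{4D}r^{-3}\leq e^{396D}.
\]
Hence $m^3\vol M\leq2e^{-412D}\leq r^3$. By Proposition~\ref{P:SHORT}, an element of infinite order moves a point by less than $4r<10^{-3}e^{-120D}$. By Proposition~\ref{P:LONG} with $\Delta=2D$, the manifold $M$ has one of the seven geometries.
\end{proof}

\section{Existence of short loops}\label{S:SHORT}

In this section we prove Proposition~\ref{P:SHORT}. We cover $M$ by small open sets, no four of which meet, and then apply the usual nerve argument (cf.\ \cite{Gr1}).

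\subsection*{The cover}
Let $p_1,\dots,p_m$ be the centers of the given balls, and put $d_i=\dist(p_i,\cdot)$. For $i<j<k$, the map $(d_i,d_j,d_k)\colon M\to\RR^3$ is $\sqrt3$-Lipschitz, so its image has measure at most $3\sqrt3\vol M$. Choose $t_1,\dots,t_m\in(r,2r)$ independently and uniformly at random. The probability that some three of the spheres $\{d_i=t_i\}$ have a common point is at most
\[
\binom m3\frac{3\sqrt3\vol M}{r^3}\leq\frac{3\sqrt3}{6}<1.
\]
Fix radii for which this does not happen. The compact sets
\[
F_i=\{d_i\leq t_i\}\cap\bigcap_{j<i}\{d_j\geq t_j\}
\]
cover $M$, as one sees by taking for each point the least $i$ with $d_i\leq t_i$. If $i<j$, then $F_i\cap F_j\subset\{d_i=t_i\}$. A point in four of the $F_i$ would thus lie on three spheres, so there is no such point. By compactness, the $F_i$ have open neighborhoods $U_i\subset B(p_i,2r)$, no four of which have a common point.

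\subsection*{The nerve}
Let $f\colon M\to N$ be the degree-one map that pinches $M$ onto an aspherical summand $N$. The group $Q=\pi_1(N)$ is torsion-free and $f_*\colon G\to Q$ is onto. Let $M'=\widetilde M/\ker f_*$ be the associated cover of $M$, with deck group $Q$.

Suppose that the proposition fails. Elements outside $\ker f_*$ have infinite order, so every non-trivial element of $Q$ moves every point of $M'$ by at least $4r$. If $p_i'$ lifts $p_i$, the preimage of $B(p_i,2r)$ is then the disjoint union of the balls $B(qp_i',2r)$, $q\in Q$. These balls split the preimage of $U_i$ into disjoint open sets $U_{i,q}$. The nerve $K$ of the cover $\{U_{i,q}\}$ of $M'$ has dimension at most $2$. The vertices of any simplex have distinct indices $i$, so $Q$ acts freely on $K$.

A partition of unity subordinate to $\{U_i\}$ gives an equivariant map $M'\to K$. Since $\widetilde N$ is contractible, there is also an equivariant map $K\to\widetilde N$. Passing to quotients, we obtain a map $M\to K/Q\to N$ that induces $f_*$ on fundamental groups. It is homotopic to $f$, because $N$ is aspherical. But it has degree zero, because $H_3(K/Q)=0$. This contradiction proves Proposition~\ref{P:SHORT}.\hfill$\square$

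\section{Absence of short loops}\label{S:LONG}

In this section we prove Proposition~\ref{P:LONG}. Fix $o\in\widetilde M$ and an element $g\in G$ of infinite order. Write $|\gamma|=\dist(o,\gamma o)$ for $\gamma\in G$, so that our task is to bound $|g|$ from below. The finite set $S=\{\gamma:|\gamma|\leq2\Delta\}$ generates $G$ (see \cite[Chapter 3]{Gr2}).

Suppose that $G$ acts on a non-empty set $Z$, and let $\rho\colon Z\to\RR$ be any function. For $h\in G$, put
\[
W_h=\{z\in Z:\rho(hz)\leq\rho(z)\}.
\]
Call $W\subset Z$ \emph{$k$-sparse} if, for each $z\in Z$, at most $k$ integers $n$ satisfy $g^nz\in W$.

\begin{lem}\label{L:SPARSE}
If $W_h$ and $W_{h^{-1}}$ are $k$-sparse, then $|g|\geq e^{-3|h|}/(6k)$.
\end{lem}

\begin{proof}
For small $\delta>0$, the balls $B(\gamma o,\delta)$ are disjoint and have equal volume. By \eqref{E:BG}, at most $V(R+\delta)/V(\delta)=O(e^{2R})$ elements satisfy $|\gamma|\leq R$. Hence, for a fixed $z_0\in Z$, the formula
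\[
\nu(E)=\sum_{\gamma\,:\,\gamma z_0\in E}e^{-3|\gamma|}
\]
defines a finite non-zero measure on $Z$. Rescale it so that $\nu(Z)=1$. The triangle inequality gives $e^{-3|\gamma|}\nu(E)\leq\nu(\gamma E)\leq e^{3|\gamma|}\nu(E)$. If $W$ is $k$-sparse, it follows that
\[
k\geq\sum_{n\geq0}\nu(g^{-n}W)\geq\nu(W)\sum_{n\geq0}e^{-3n|g|}\geq\frac{\nu(W)}{3|g|}.
\]
Each $z$ satisfies $\rho(hz)\leq\rho(z)$ or $\rho(z)\leq\rho(hz)$, so $Z=W_h\cup h^{-1}W_{h^{-1}}$. Therefore $1\leq3k|g|(1+e^{3|h|})\leq6k|g|e^{3|h|}$.
\end{proof}

Since $6\cdot121<10^3$, it is enough to find $Z$, $\rho$ and $h$ such that $|h|\leq20\Delta$ and $W_h$, $W_{h^{-1}}$ are $121$-sparse. In each case below the condition imposed on $h$ also holds for $h^{-1}$, so we only discuss $W_h$.

\subsection*{$M$ is not hyperbolic}
Here $G$ acts $4$-acylindrically on a tree $T$. If $M$ is not prime, then $G$ is a non-trivial free product by (T1), and we take its Bass--Serre tree, whose edge stabilizers are trivial. If $M$ is prime, then it is aspherical and irreducible. By (T1) and (T3), it has JSJ tori and is not finitely covered by a torus bundle, and we take the tree in (T4).

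The vertex groups of these splittings are proper subgroups, so $G$ fixes no point of $T$. Nor does $G$ preserve a line. Otherwise it would act faithfully on that line, by acylindricity, and its torsion-free subgroups would be cyclic. This fails for the group of the aspherical summand.

We take $Z=T$ and $\rho=\dist(\cdot,A)$ for a $g$-invariant subtree $A$ chosen below. Then $W_h$ consists of the points that are at least as close to $h^{-1}A$ as to $A$.

\begin{case}[$g$ fixes a point of $T$]
Let $A$ be the set of points fixed by some non-trivial power of $g$. Any two of them are fixed by a common power, so $A$ is a subtree of diameter at most $4$. Some product $u$ of two elements of $S$ has no fixed point. Then $h=u^5$ has $|h|\leq20\Delta$ and moves every point of $T$ by at least $5$, so $h^{-1}A\cap A=\emptyset$.

Let $C$ be the component of $T\setminus A$ containing $h^{-1}A$. A path from a point outside $C$ meets $A$ strictly before it reaches $h^{-1}A$, so $W_h\subset C$. No non-trivial power of $g$ preserves $C$, since it would fix the edge joining $C$ to $A$, and this edge is not in $A$. The components $g^nC$ are therefore disjoint, and $W_h$ is $1$-sparse.
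\end{case}

\begin{case}[$g$ fixes no point of $T$]
Let $A$ be the axis of $g$, let $\ell\geq1$ be its translation length, and let $P\colon T\to A$ be the nearest-point projection. Choose $h\in S$ with $hA\neq A$. The set $J=P(h^{-1}A)$ is either a point or the intersection $A\cap h^{-1}A$. Its length is at most $\ell+4$. Otherwise $g$ would agree with one of $h^{-1}g^{\pm1}h$ on a segment longer than $4$. The two elements would then be equal, and so would their axes $A$ and $h^{-1}A$.

If $P(z)\notin J$, the path from $z$ to $h^{-1}A$ passes through $P(z)$ strictly before it arrives. Hence $P(W_h)\subset J$. As $P$ commutes with $g$, and $J$ has length at most $5\ell$, the set $W_h$ is $6$-sparse.
\end{case}

\subsection*{$M$ is hyperbolic}
Realize $G$ as a cocompact lattice in $\mathrm{PSL}_2(\CC)$ in such a way that the loxodromic element $g$ acts on $\CC\cup\{\infty\}$ as multiplication by some $\lambda$. Since $G$ is non-elementary, some
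\[
h=\pm\begin{pmatrix}a&b\\c&d\end{pmatrix}\in S
\]
does not preserve $\{0,\infty\}$. Then $g$ and $hgh^{-1}$ have no common fixed point, which means that $abcd\neq0$. Let $\kappa^2=abcd$. The product of the two numbers $ad+bc\pm2\kappa$ is $(ad-bc)^2=1$, so we may choose the sign of $\kappa$ to make $|ad+bc+2\kappa|\leq1$. For $\zeta\in\CC\setminus\{0\}$, put
\[
\phi(\zeta)=|\kappa|\,|\zeta+\zeta^{-1}-2|.
\]

We take $Z=(\CC^2\setminus\{0\})/\{\pm1\}$ and $\rho(\xi,\eta)=|\xi\eta|$. Since $abcd\neq0$, we have $\xi\eta\neq0$ on $W_h$. The element $g$ multiplies the coordinate $\zeta=ac\,\xi/(\kappa\eta)$ by $\lambda$, and
\[
\frac{(a\xi+b\eta)(c\xi+d\eta)}{\xi\eta}=\kappa(\zeta+\zeta^{-1}-2)+(ad+bc+2\kappa).
\]
The left side has modulus at most $1$ on $W_h$. Hence
\begin{equation}\label{E:NEAR}
\phi(\zeta)\leq2\quad\text{on }W_h.
\end{equation}

On the other hand, we claim that
\begin{equation}\label{E:FAR}
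\phi(\lambda^n)>1/5\quad\text{for all }n\neq0.
\end{equation}
This is a weak form of a commutator bound of J\o rgensen \cite{J2} (see also \cite{Cao}), and we derive it from \eqref{E:JOR}. Let $u\in\mathrm{SL}_2(\CC)$ be a diagonal matrix representing $g^n$. Put $v=huh^{-1}$, $\beta=\lambda^n+\lambda^{-n}-2$ and $t=|\kappa\beta|=\phi(\lambda^n)$. Multiplying out gives
\[
\tr(uv)=2+ad\beta,\qquad\tr(uv^{-1})=2-bc\beta,\qquad\tr[u,v]=2+\kappa^2\beta^2.
\]
Since $|ad\beta|\,|bc\beta|=t^2$, one of the matrices $w=uv^{\pm1}$ satisfies $|\tr w-2|\leq t$. The group $\langle u,w\rangle=\langle u,v\rangle$ is discrete and non-elementary, and $\tr[u,w]=\tr[u,v]$. So \eqref{E:JOR} gives $t(t+4)+t^2\geq1$, and \eqref{E:FAR} follows.

It remains to compare areas. For $\omega=x+iy$ we have
\[
\phi(e^\omega)=|\kappa|\bigl(4\sinh^2\tfrac x2+4\sin^2\tfrac y2\bigr)\ \leq\ \psi(\omega):=|\kappa|\bigl(4\sinh^2\tfrac x2+y^2\bigr),
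\]
and $\psi(\omega)\leq\frac{\pi^2}4\phi(e^\omega)$ when $|y|\leq\pi$. The set $\Omega=\{\psi\leq5\}$ is a convex body in $\CC$, symmetric about $0$. Since $\psi(\omega/5)\leq\psi(\omega)/25$, we have $\psi\leq1/5$ on $\frac15\Omega$.

Fix $z\in Z$. For each $n$ with $g^nz\in W_h$, let $\omega_n$ be the principal logarithm of the $\zeta$-coordinate of $g^nz$. By \eqref{E:NEAR}, $\omega_n\in\Omega$. By \eqref{E:FAR}, $\omega_n-\omega_{n'}\notin\frac15\Omega$ for $n\neq n'$. The sets $\omega_n+\frac1{10}\Omega$ are thus disjoint and lie in $\frac{11}{10}\Omega$, so there are at most $11^2$ of them. Hence $W_h$ is $121$-sparse. Proposition~\ref{P:LONG} is proved, and with it Theorem~\ref{T:MAIN}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{$3$-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

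\bibitem{Be} A.~F.~Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{Cao} C.~Cao, \emph{Some trace inequalities for discrete groups of M\"obius transformations}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3807--3815.

\bibitem{CavS} N.~Cavallucci and A.~Sambusetti, \emph{Discrete groups of packed, non-positively curved, Gromov hyperbolic metric spaces}, arXiv:2102.09829.

\bibitem{CS} F.~Cerocchi and A.~Sambusetti, \emph{Local topological rigidity of non-geometric $3$-manifolds}, Geom. Topol. \textbf{23} (2019), 2899--2927; arXiv:1705.06213.

\bibitem{CuSh} M.~Culler and P.~B.~Shalen, \emph{Paradoxical decompositions, $2$-generator Kleinian groups, and volumes of hyperbolic $3$-manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 231--288.

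\bibitem{DKL} S.~Dey, M.~Kapovich and B.~Liu, \emph{Ping-pong in Hadamard manifolds}, M\"unster J. Math. \textbf{12} (2019), 453--471.

\bibitem{DL} J.~Dinkelbach and B.~Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds}, Geom. Topol. \textbf{13} (2009), 1129--1173.

\bibitem{Ep} D.~B.~A.~Epstein, \emph{Projective planes in $3$-manifolds}, Proc. London Math. Soc. (3) \textbf{11} (1961), 469--484.

\bibitem{GG} F.~Galaz-Garc\'ia and L.~Guijarro, \emph{On three-dimensional Alexandrov spaces}, Int. Math. Res. Not. IMRN (2015), 5560--5576.

\bibitem{GGN} F.~Galaz-Garc\'ia, L.~Guijarro and J.~N\'u\~nez-Zimbr\'on, \emph{Sufficiently collapsed irreducible Alexandrov $3$-spaces are geometric}, Indiana Univ. Math. J. \textbf{69} (2020), 977--1005; arXiv:1709.02336.

\bibitem{Gr1} M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

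\bibitem{Gr2} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Progress in Mathematics 152, Birkh\"auser, 1999.

\bibitem{HS} J.~Harvey and C.~Searle, \emph{Orientation and symmetries of Alexandrov spaces with applications in positive curvature}, J. Geom. Anal. \textbf{27} (2017), 1636--1666; arXiv:1209.1366.

\bibitem{He} J.~Hempel, \emph{$3$-manifolds}, Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{J1} T.~J\o rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. \textbf{98} (1976), 739--749.

\bibitem{J2} T.~J\o rgensen, \emph{Commutators in $\mathrm{SL}(2,\CC)$}, in Riemann surfaces and related topics, Annals of Mathematics Studies 97, Princeton University Press, 1981, 301--303.

\bibitem{MS} W.~H.~Meeks III and P.~Scott, \emph{Finite group actions on $3$-manifolds}, Invent. Math. \textbf{86} (1986), 287--346.

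\bibitem{MY} A.~Mitsuishi and T.~Yamaguchi, \emph{Collapsing three-dimensional closed Alexandrov spaces with a lower curvature bound}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2339--2410.

\bibitem{Ne} S.~Negami, \emph{Irreducible $3$-manifolds with non-trivial $\pi_2$}, Yokohama Math. J. \textbf{29} (1981), 133--144.

\bibitem{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}; \emph{Ricci flow with surgery on three-manifolds}; \emph{Finite extinction time for the solutions to the Ricci flow on certain three-manifolds}, arXiv:math/0211159, math/0303109, math/0307245.

\bibitem{Sco} P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{SY} T.~Shioya and T.~Yamaguchi, \emph{Collapsing three-manifolds under a lower curvature bound}, J. Differential Geom. \textbf{56} (2000), 1--66.

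\bibitem{WZ} H.~Wilton and P.~Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata \textbf{147} (2010), 29--45.

\end{thebibliography}

\end{document}
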